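\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\per}{per}
\newcommand{\eps}{\varepsilon}

\title{Counting coprime permutations by rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C(n)$ count the permutations $\sigma$ of $[n]$ in which every $a$ is coprime to $\sigma(a)$. Sah and Sawhney proved that $(C(n)/n!)^{1/n}$ lies within $\exp(-\Omega(\sqrt{\log n\log\log n}))$ of
\[c=\frac12\prod_{p>2}\frac{(p-1)^{2(1-1/p)}}{p\,(p-2)^{1-2/p}}.\]
We give a short proof of this theorem, which also improves the error to $O_\eps(n^{-1+\eps})$ for every $\eps>0$. The idea is to multiply the rows and columns of the coprimality matrix by explicit weights that make its two main blocks almost doubly stochastic.
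\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

\begin{definition}
We write $C(n)$ for the number of \emph{coprime} permutations of $[n]=\{1,\ldots,n\}$, meaning those $\sigma$ for which $a$ and $\sigma(a)$ are coprime for every $a\in[n]$.
\end{definition}

Pomerance \cite{Pom22} showed that $(C(n)/n!)^{1/n}$ eventually lies between $1/3.73$ and $1/2.5$, and conjectured that it converges. A value for the limit was predicted by McNew (see \cite[Section~5]{Pom22}). Sah and Sawhney \cite{SS22} proved convergence to this value, with an error of size at most $\exp(-\Omega(\sqrt{\log n\log\log n}))$. The purpose of this note is to give a simpler proof of their theorem, in the following stronger form.

\begin{theorem}\label{thm:main}
For every fixed $\eps>0$,
\[C(n)=n!\,c^n\exp(O_\eps(n^{\eps})),\qquad\text{where}\quad c=\frac12\prod_{p>2}\frac{(p-1)^{2(1-1/p)}}{p\,(p-2)^{1-2/p}}.\]
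\end{theorem}

\begin{remark}
Taking $n$th roots gives $C(n)=n!\,(c+O_\eps(n^{-1+\eps}))^n$, which contains the theorem of Sah and Sawhney. Whether an error of the form $O(n^{-\Omega(1)})$ holds was left open in \cite[Section~1.2]{SS22}.
\end{remark}

The numbers $C(n)$ go back to Jackson \cite{Jac77}, who noted that they are permanents. The existence of coprime matchings between intervals was studied by Pomerance and Selfridge \cite{PS80}, Bohman and Peng \cite{BP22}, and Pomerance \cite{Pom21}. For counts of permutations under other arithmetic constraints, see Pomerance \cite{Pom22b} and McNew \cite{McN23}.

\subsection{Proof techniques}\label{sub:techniques}
The proof in \cite{SS22} sorts the integers into classes according to their small prime factors and estimates the class sizes by a sieve. Its upper bound is an entropy calculation. Its lower bound splits the classes at random, controls the large primes by concentration inequalities, absorbs the atypical integers, and finds regular subgraphs to which the van der Waerden bound for permanents applies.

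We instead treat all integers and all odd primes alike. Multiplying a row or column of a matrix by a constant multiplies its permanent by that constant, so we are free to weight row $a$ and column $a$ of the coprimality matrix by $\prod_{p\mid a,\,p>2}\frac{p-1}{p-2}$. After a normalization, the entries of every row in the columns of opposite parity then sum to $n/2+O_\eps(n^\eps)$. This is an Euler product computation (Lemma~\ref{lem:sums}), and it gives both bounds. The upper bound follows by an induction on columns (Lemma~\ref{lem:upper}). For the lower bound, a single formula makes the row and column sums exactly equal (Lemma~\ref{lem:lower}), after which the van der Waerden bound applies. That bound, Stirling's formula and the divisor bound are the only results we quote.

Several ingredients have earlier sources. At each odd prime, our weight is the entropy-maximizing distribution of Sah and Sawhney divided by the product of its marginals. They suggested in \cite[Section~1.2]{SS22} that a product of these distributions over the odd primes might guide a random edge-removal process. Estimating a permanent by scaling and the van der Waerden bound is the method of Linial, Samorodnitsky and Wigderson \cite{LSW00}. It is paired with an upper bound of Br\`egman type \cite{Bre73} in, for example, \cite[Section~4]{BSY07}, and Cuckler and Kahn \cite{CK09} give an entropy counterpart for Dirac graphs. Lemma~\ref{lem:upper} and its proof are a cruder version of a bound of Huber and Law \cite{HL08}. The proof of Lemma~\ref{lem:lower} uses the familiar device of repairing a fractional matching by shifting weight along short paths. The splitting by parity follows \cite[Lemma~1]{Pom22}.

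\subsection{Further directions}\label{sub:further}
We have not tried to optimize the error term, and it would be interesting to know the true order of $\log(C(n)/(n!\,c^n))$. McCullagh \cite{McC12} gives a determinantal approximation for the permanents of suitably well-behaved doubly stochastic matrices. One may ask whether an approximation of this kind holds for the matrices below, and whether it leads to an asymptotic formula for $C(n)$.

\subsection*{Notation}
The letter $p$ denotes a prime, and $\omega(a)$ is the number of distinct primes dividing $a$. The permanent of a square matrix $A$ is $\per A=\sum_\sigma\prod_iA_{i\sigma(i)}$, where $\sigma$ runs over the bijections from rows to columns. A nonnegative matrix is \emph{doubly stochastic} if all its rows and columns sum to $1$.

We fix $0<\eps<1/4$ and prove Theorem~\ref{thm:main} with $3\eps$ in place of $\eps$. Implied constants depend only on $\eps$, and $n$ is large in terms of $\eps$. In particular, the divisor bound $2^{\omega(a)}\le\sum_{d\mid a}1=a^{o(1)}$ gives
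\begin{equation}\label{eq:divisor}
2^{\omega(a)}\le n^\eps\qquad\text{for all }a\in[n^2].
\end{equation}

\section{Upper Bound}\label{sec:upper}

\subsection{Setup}\label{sub:upper-setup}
For positive integers $a,b$, define
\[f(a)=\prod_{p\mid a,\ p>2}\frac{p-1}{p-2},\qquad \kappa=\prod_{p>2}\frac{p(p-2)}{(p-1)^2},\qquad w(a,b)=\kappa f(a)f(b)\mathbf 1_{\gcd(a,b)=1},\]
and let $M$ be the symmetric matrix $(w(a,b))_{a,b\in[n]}$. The factors of $\kappa$ equal $1-(p-1)^{-2}$, and $\prod_{k\ge2}(1-k^{-2})=1/2$, so $1/2<\kappa<1$. Also $1\le f(a)\le2^{\omega(a)}$. Hence $w(a,b)\le2^{\omega(ab)}$, and by \eqref{eq:divisor} the entries of $M$ lie in $[0,n^\eps]$.

The following estimate is the reason for this choice of weights.

\begin{lemma}\label{lem:sums}
Let $I\subseteq[n]$ be an arithmetic progression with difference $2$, and let $a\in[n^2]$ have the opposite parity to the elements of $I$. Then
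\[\sum_{b\in I}w(a,b)=|I|+O(n^{3\eps}).\]
\end{lemma}

\begin{proof}
We use the standard convolution method. Let $g$ be the multiplicative function supported on odd squarefree integers which, at an odd prime $p$, equals $-1$ if $p\mid a$ and $1/(p-2)$ otherwise. For $b\in I$ the number $\gcd(a,b)$ is odd, so
\[f(b)\mathbf 1_{\gcd(a,b)=1}=\prod_{p\mid b}(1+g(p))=\sum_{d\mid b}g(d).\]
For odd $d$, the number of multiples of $d$ in $I$ differs from $|I|/d$ by at most $1$. Both quantities lie in $[0,n/d]$, so in fact they differ by at most $\min(1,n/d)\le(n/d)^\eps$. Therefore
\begin{align*}
\bigg|\sum_{b\in I}f(b)\mathbf 1_{\gcd(a,b)=1}-|I|\sum_{d\ge1}\frac{g(d)}d\bigg|
&\le n^\eps\sum_{d\ge1}\frac{|g(d)|}{d^\eps}\\
&\le n^\eps\,2^{\omega(a)}\prod_{p>2}\Big(1+\frac1{(p-2)p^\eps}\Big)=O(n^{2\eps}).
\end{align*}
The series in the main term is
\[\sum_{d\ge1}\frac{g(d)}d=\prod_{p\mid a,\ p>2}\frac{p-1}p\prod_{p\nmid a,\ p>2}\frac{(p-1)^2}{p(p-2)}=\frac1{\kappa f(a)}.\]
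Multiplying through by $\kappa f(a)\le n^\eps$ proves the lemma.
\end{proof}

Next we relate $\per M$ to $C(n)$. Only coprime permutations contribute to $\per M$, and each of them contributes the same amount, namely
\[\kappa^n\prod_{a\in[n]}f(a)^2=\kappa^n\prod_{p>2}\Big(\frac{p-1}{p-2}\Big)^{2\lfloor n/p\rfloor}.\]
We have $n/p-\lfloor n/p\rfloor\le\min(1,n/p)\le(n/p)^\eps$. Removing the floors thus changes the logarithm of this amount by at most $2\sum_{p>2}(n/p)^\eps/(p-2)=O(n^\eps)$. Since
\[\kappa\prod_{p>2}\Big(\frac{p-1}{p-2}\Big)^{2/p}=\prod_{p>2}\frac{p\,(p-2)^{1-2/p}}{(p-1)^{2(1-1/p)}}=\frac1{2c},\]
we obtain $C(n)=(2c)^n\exp(O(n^\eps))\per M$. By Stirling's formula, Theorem~\ref{thm:main} now reduces to
\begin{equation}\label{eq:goal}
\per M=\Big(\frac n{2e}\Big)^n\exp(O(n^{3\eps})).
\end{equation}

\subsection{Completing the upper bound}\label{sub:upper-proof}
We bound a permanent in terms of its row sums, following Huber and Law \cite{HL08}.

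\begin{lemma}\label{lem:upper}
Let $h(r)=r+2+\log(1+r)$. If $A$ is an $m\times m$ matrix with entries in $[0,1]$ and row sums $r_1,\ldots,r_m$, then $\per A\le e^{-m}\prod_ih(r_i)$.
\end{lemma}

\begin{proof}
Let $s\ge0$ and $0\le t\le1$. Since $e^x\le1+x+x^2$ on $[0,1]$, and $h'\ge1+1/(s+2)$ on $[s,s+1]$, we have
\begin{equation}\label{eq:h}
h(s)e^{t/h(s)}\le h(s)+t+\frac t{s+2}\le h(s+t).
\end{equation}
Now induct on $m$; for $m=0$ both sides of the claim equal $1$. Put $t_i=A_{i1}$ and $h_i=h(r_i-t_i)$. Expand along the first column and apply the induction hypothesis, then the inequality $ex\le e^x$, and then \eqref{eq:h}. This gives
\[\per A\le e^{1-m}\Big(\prod_ih_i\Big)\sum_i\frac{t_i}{h_i}\le e^{-m}\prod_ih_ie^{t_i/h_i}\le e^{-m}\prod_ih(r_i).\qedhere\]
\end{proof}

A coprime permutation sends all $\lfloor n/2\rfloor$ even numbers to odd numbers, so it sends at most one odd number to an odd number. Hence $\per M\le n\per M'$, where $M'$ is obtained from $M$ by dividing by $n$ each entry whose indices are both odd.

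In any row of $M'$, the columns of opposite parity contribute $n/2+O(n^{3\eps})$ by Lemma~\ref{lem:sums}, and the other columns contribute at most $n^\eps$. So the row sums of $M'$ satisfy $r_a=n/2+O(n^{3\eps})$. Applying Lemma~\ref{lem:upper} to $n^{-\eps}M'$ gives
\[\per M\le ne^{-n}\prod_{a\in[n]}n^\eps h(n^{-\eps}r_a)=ne^{-n}\prod_{a\in[n]}\big(r_a+O(n^\eps\log n)\big)=\Big(\frac n{2e}\Big)^n\exp(O(n^{3\eps})).\]
This is the upper bound in \eqref{eq:goal}.

\section{Lower Bound}\label{sec:lower}

\subsection{Setup and preliminaries}\label{sub:lower-setup}
As in \cite{SS22}, we use the van der Waerden bound. A short proof of it was given by Gurvits \cite{Gur08}.

\begin{theorem}[Egorychev \cite{Ego81}, Falikman \cite{Fal81}]\label{thm:vdw}
Every doubly stochastic $m\times m$ matrix has permanent at least $m!/m^m$.
\end{theorem}

We need a version that allows small errors in the row and column sums. Such errors can be corrected whenever every two columns overlap substantially.

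\begin{lemma}\label{lem:lower}
Let $0\le\delta\le1/15$, and let $A$ be a nonnegative $m\times m$ matrix whose row and column sums all lie in $[(1-\delta)m,(1+\delta)m]$. Suppose that $\sum_iA_{ij}A_{ik}\ge m/2$ for all $j,k$. Then $\per A\ge e^{-17\delta m}\,m!$.
\end{lemma}

\begin{proof}
Divide each row of $A$ by its sum to obtain a matrix $P$. Its column sums $s_1,\ldots,s_m$ add up to $m$ and lie between $\frac{1-\delta}{1+\delta}$ and $\frac{1+\delta}{1-\delta}$. For all $j,k$ we therefore have
\begin{equation}\label{eq:P}
|s_k-s_j|\le\frac{4\delta}{1-\delta^2}\le5\delta,\qquad G_{jk}:=\sum_iP_{ij}P_{ik}\ge\frac1{2(1+\delta)^2m}\ge\frac1{3m}.
\end{equation}
We even out the columns by moving mass $(s_k-s_j)/m$ from column $k$ to column $j$, with row $i$ carrying a share proportional to $P_{ij}P_{ik}$. That is, we define
\[D_{ij}=P_{ij}+\sum_k\frac{P_{ij}P_{ik}}{G_{jk}}\cdot\frac{s_k-s_j}m.\]
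The summand is antisymmetric in $j$ and $k$, so each row of $D$ sums to $1$. Column $j$ sums to $s_j+\sum_k(s_k-s_j)/m=1$. By \eqref{eq:P} and $\sum_kP_{ik}=1$, we have $|D_{ij}-P_{ij}|\le15\delta P_{ij}$, and so
\[0\le D_{ij}\le\frac{1+15\delta}{1-\delta}\cdot\frac{A_{ij}}m\le e^{17\delta}\,\frac{A_{ij}}m.\]
Thus $D$ is doubly stochastic, and Theorem~\ref{thm:vdw} gives $m!\le m^m\per D\le e^{17\delta m}\per A$.
\end{proof}

\subsection{Proof of the lower bound}\label{sub:lower-proof}
Let $m=\lfloor n/2\rfloor$. Let $I$ consist of the $m$ largest odd numbers in $[n]$, let $J$ consist of the $m$ even numbers in $[n]$, and put $A=(w(a,b))_{a\in I,\,b\in J}$. Consider the permutations that map $I$ to $J$ and $J$ to $I$, and that fix $1$ if $n$ is odd. As $M$ is symmetric and $w(1,1)=\kappa<1$, these show that
\begin{equation}\label{eq:blocks}
\per M\ge\kappa\,(\per A)^2.
\end{equation}

By Lemma~\ref{lem:sums}, every row and column of $A$ sums to $m+O(n^{3\eps})$. The same lemma shows that any two columns $b,b'\in J$ overlap. Indeed, $f(a)\ge1$ and $f(b)f(b')\ge f(bb')$, and $a$ is coprime to $bb'$ exactly when it is coprime to both $b$ and $b'$. Since $bb'$ is even and at most $n^2$, and $\kappa>1/2$, we get
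\[\sum_{a\in I}w(a,b)w(a,b')\ge\kappa\sum_{a\in I}w(bb',a)=\kappa m+O(n^{3\eps})\ge\frac m2.\]
Lemma~\ref{lem:lower} therefore applies to $A$ with $\delta=O(n^{3\eps-1})$. Together with \eqref{eq:blocks} and Stirling's formula, it yields
\[\per M\ge\kappa\,e^{-34\delta m}\,m!^2=\Big(\frac n{2e}\Big)^n\exp(O(n^{3\eps})).\]
This is the lower bound in \eqref{eq:goal}, and Theorem~\ref{thm:main} follows. \qed

\end{document}
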